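\documentclass[pre,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Domain sizes and persistence in the one-dimensional voter model with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordering kinetics of the voter model in which an agent copies another at distance $r$ with probability $\propto r^{-\alpha}$ is known through its two-point correlations, which fix only the mean size of the domains. Here we study the whole distribution of domain sizes in one dimension, rigorously and without any scaling ansatz. For every $\alpha>2$ we prove matching upper and lower bounds at all sizes and times, the existence of a long-time limit, and a scaling form with a single length $L(t)$. For $2<\alpha<3$ the fraction of domains longer than $r$ decays as $r^{-(3-\alpha)}$ up to $L(t)\propto t^{1/(\alpha-1)}$. The typical domain therefore does not grow, and the known growth law $t^{(\alpha-2)/(\alpha-1)}$ is one moment of this broad distribution. For $\alpha>3$ a finite fraction of the domains grows. We compute it exactly and find that it vanishes linearly at $\alpha=3$. In the stationary state at $1<\alpha<2$ the distribution has a stretched exponential tail with argument $(r\ln r)^{2-\alpha}$. Finally, the probability $\Pi(t)$ that an agent never changes opinion lies between two powers of $t$ for $\alpha\ge3$, whereas $-\ln\Pi(t)$ grows as $(\ln t)^{\alpha/(\alpha-1)}$ for $2<\alpha<3$, so that no persistence exponent exists.
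\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A disordered system with two equivalent ordered states usually evolves by forming domains, which then grow. The standard description of this process is dynamical scaling~\cite{Bray}: the pattern has one characteristic length $L(t)$, and every reasonable measure of the domain size is proportional to it. The equal-time correlation $C(r,t)=\langle S_i(t)S_{i+r}(t)\rangle$ is then enough to identify the growth law. When different measures disagree, $C$ no longer tells what the pattern looks like. One needs the distribution of domain sizes, a quantity involving arbitrarily many spins.

The one-dimensional voter model with long-range interactions, where a spin copies another at distance $r$ with probability $\propto r^{-\alpha}$, is a case in point. Corberi and Castellano~\cite{CC} found diffusive coarsening for $\alpha>3$ and a stationary state without consensus at small $\alpha$. For $2<\alpha\le3$ they found two lengths, the range of correlations $t^{1/(\alpha-1)}$ and the inverse density of interfaces $\rho^{-1}\propto t^{(\alpha-2)/(\alpha-1)}$. They identified the latter, whose exponent they obtained numerically, with the size of domains. The analysis was extended to higher dimensions and to two-time correlations in Refs.~\cite{CS2,CRS,Aging}. Recently Rippa {\it et al.}~\cite{Rippa} solved the equation for $C$ in any dimension and derived the decay of $\rho$, leaving aside the marginal case that corresponds here to $\alpha=3$.

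Much less is known beyond two-point functions. With nearest-neighbor (NN) interactions, the distribution of domain sizes~\cite{DZ} and the persistence exponent~\cite{DHP} are known exactly, but these solutions rely on random walks that cannot jump over each other. For extended interactions, the width of an isolated interface is known to remain tight when the interaction has a finite second moment~\cite{CD,BMV}. Continuum limits based on coalescing stable processes have been studied in Refs.~\cite{Evans,MRV,Meier}, and the consensus time of a finite system is controlled by general theorems~\cite{Oliveira}. Persistence is understood for short-range interactions in higher dimensions~\cite{BCG,BFK,HG,MM}. To our knowledge, neither the distribution of domain sizes nor the persistence had been determined for algebraic interactions.

In this paper we obtain both. We write $f\lesssim g$ if $f\le Kg$, $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\simeq g$ if $f/g\to1$. The symbols $K$ and $\kappa$ denote positive constants that depend only on $\alpha$ and may change from line to line.

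The results are organized as follows. In Sec.~\ref{secmodel} we define the model, the length $L(t)$ and the fraction $G(r,t)$ of domains whose size is at least $r$, and we reduce the problem to counting random walkers. In Sec.~\ref{agt2} we prove that for $\alpha>2$ and all $r,t\ge1$
\be
\frac{a(r)}{r}\,e^{-Kr/L(t)}\lesssim G(r,t)\lesssim\frac{a(r)}{r}\,e^{-\kappa r/L(t)},
\qquad
\frac{a(r)}{r}\asymp\left\{\begin{array}{ll}
1,&\quad\alpha>3,\\
1/\ln(1+r),&\quad\alpha=3,\\
r^{-(3-\alpha)},&\quad2<\alpha<3,
\end{array}\right.
\label{main}
\ee
with $a(r)$ defined in Eq.~(\ref{defa}). We also prove that $G$ has a long-time limit at fixed $r$ and a scaling form at fixed $r/L(t)$. Sec.~\ref{age3} gives the exact large-$r$ amplitude of the limit for $\alpha\ge3$. Sec.~\ref{ain23} shows how the two lengths of Ref.~\cite{CC} arise from Eq.~(\ref{main}). Sec.~\ref{aless2} deals with the stationary state, where for large $r$
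\be
-\ln G(r,\infty)\asymp(r\ln r)^{2-\alpha},\qquad1<\alpha<2.
\label{mainstat}
\ee
In Sec.~\ref{secpers} we show that the probability $\Pi(t)$ that a spin has never flipped obeys, for large $t$,
\be
-\ln\Pi(t)\asymp\left\{\begin{array}{ll}
\ln t,&\quad\alpha\ge3,\\
(\ln t)^{\alpha/(\alpha-1)},&\quad2<\alpha<3,\\
t^{(2-\alpha)/(\alpha-1)},&\quad3/2<\alpha<2,\\
t,&\quad1<\alpha<3/2.
\end{array}\right.
\label{mainpers}
\ee
Sec.~\ref{concl} discusses the results and what remains open.

\section{The model and its dual equations}\label{secmodel}

Spins $S_i=\pm1$ occupy the sites of the infinite line and are independent and unbiased at $t=0$. At unit rate, $S_i$ copies $S_{i+x}$, where $x\ne0$ is drawn with probability $P(x)=|x|^{-\alpha}/[2\zeta(\alpha)]$ and $\alpha>1$.

Let $E(A,t)$ be the probability that the spins in a finite set $A$ are all equal at time $t$, and let $W=1-E$. For the block $A=\{0,\dots,r\}$ we write $E(r,t)$ and $W(r,t)$. The density of interfaces is $\rho(t)=W(1,t)$. A domain is a maximal run of equal spins, and the fraction $G$ of domains with size $\ell\ge r$ is given by
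\be
\rho(t)\,G(r,t)=\Prob(S_0=\dots=S_{r-1}\ne S_r)=W(r,t)-W(r-1,t).
\label{defG}
\ee
Since $G$ does not increase with $r$, $W$ is concave, and for $0\le r'<r<r''$
\be
\frac{W(r'',t)-W(r,t)}{r''}\le\rho(t)\,G(r,t)\le\frac{W(r,t)-W(r',t)}{r-r'}.
\label{chord}
\ee

\subsection{Counting ancestors}

Following the copying events backwards in time produces random walks that jump at unit rate with law $P$ and coalesce when they meet~\cite{Liggett}. We call $A_s$ the set of walkers issued from $A$ after a backward time $s$, so that $W(A,t)=\langle W(A_s,t-s)\rangle$.

More generally, let $\Gamma$ be a bounded set of space-time points, $n$ the number of its distinct ancestors at time zero, and $m=\langle n\rangle$. The spins in $\Gamma$ are all equal with probability $\langle2^{1-n}\rangle$. This is controlled by $m$ alone:
\be
2^{1-m}\le\langle2^{1-n}\rangle\le2e^{-m/2}.
\label{sandwich}
\ee
The first inequality is Jensen's, used in this context in Ref.~\cite{BCG}. For the second we adapt an argument of Arratia~\cite{Arratia}, based on the following theorem of Harris~\cite{Harris}. Consider a monotone continuous-time Markov chain on a finite partially ordered set, started from a fixed state, whose jumps connect only comparable states. Then increasing functions of its trajectory are positively correlated.

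The theorem applies to the voter dynamics with three opinions $-1<0<1$, because copying preserves the order and changes one site at a time. It passes to the infinite line since the walks issued from $\Gamma$ visit finitely many sites. Let $V_B$ be the event that no ancestor lies in $B$. Given disjoint sets $B$ and $B'$, start with opinion $1$ on $B$, $-1$ on $B'$ and $0$ elsewhere. Then $V_B$ (no $1$ in $\Gamma$) is decreasing and $V_{B'}$ (no $-1$ in $\Gamma$) is increasing, so
\be
\Prob(V_{B\cup B'})\le\Prob(V_B)\,\Prob(V_{B'}).
\label{negcorr}
\ee
Let $u(y)$ be the probability that $y$ is an ancestor. Expanding $2^{-n}=\prod_y\frac12(1+\mathbf 1_{V_{\{y\}}})$ and iterating Eq.~(\ref{negcorr}) gives $\langle2^{-n}\rangle\le\prod_y[1-u(y)/2]\le e^{-m/2}$, which proves Eq.~(\ref{sandwich}).

A first estimate of $m$ is elementary. For finite $\Gamma$, let $N_i$ be the number of points of $\Gamma$ sharing the ancestor of the point $i$. Then $n=\sum_i1/N_i$, and hence
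\be
m\ge\sum_{i\in\Gamma}\langle N_i\rangle^{-1}.
\label{jensen}
\ee

Finer estimates come from the evolution of $u(y,s)=\Prob(y\in A_s)$. Writing $\Delta f=P*f-f$, where $*$ is the convolution, one has $\partial_su(y)=\Delta u(y)-\sum_xP(y-x)\Prob(x,y\in A_s)$. By Eq.~(\ref{negcorr}) for two single sites, the last probability is at most $u(x)u(y)$. Thus
\be
\Delta u-u\,(P*u)\le\partial_su\le\Delta u.
\label{evol}
\ee
Moreover $u(y,s)\le c(s)$, where $c(s)$ is the density of walkers when every site is initially occupied.

For $R\ge1$ we define the time $\tau(R)$ needed to cover a distance $R$ by
\be
\frac1{\tau(R)}=\sum_xP(x)\min\left(1,\frac{x^2}{R^2}\right),
\ee
and we call $L(t)$ its inverse function, with $L=1$ for $t\le1$. Asymptotically $L\propto t^{1/2}$ for $\alpha>3$, $L\propto(t\ln t)^{1/2}$ for $\alpha=3$ and $L\propto t^{1/(\alpha-1)}$ for $\alpha<3$. In all cases $\tau(\eta R)/\tau(R)\to\eta^z$ as $R\to\infty$, with $z=\min(\alpha-1,2)$.

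Now take $A=\{0,\dots,r\}$ and $m(s)=\sum_yu(y,s)$. Let $d(y)$ be the distance of $y$ from $A$, and $\varphi=\min(1,d^2/R^2)$. Since $\varphi(y+x)+\varphi(y-x)-2\varphi(y)\le2\min(1,x^2/R^2)$, we have $\Delta\varphi\le1/\tau(R)$. As $\Delta$ is symmetric, Eq.~(\ref{evol}) gives
\be
\sum_y\varphi(y)u(y,s)\le\frac1{\tau(R)}\int_0^sm(s')\,ds'.
\label{escape}
\ee
The function $1-\varphi$ is nonzero on at most $r+2R+1$ sites. We arrive at the closed inequality
\be
m(s)\le(r+2R+1)\,c(s)+\frac1{\tau(R)}\int_0^sm(s')\,ds',
\label{master}
\ee
valid for every $R\ge1$.

\subsection{One- and two-walker quantities}

We need some classical facts~\cite{Spitzer,BG,He,Rippa}, which Appendix~\ref{apptwo} derives in the uniform form used here. The transition probability of a single walk $X_t$ obeys
\be
p_t(x)\lesssim1/L(t)\quad\mbox{for all }x,\qquad p_t(x)\gtrsim1/L(t)\quad\mbox{for }|x|\le\kappa_0L(t),
\label{heat}
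\ee
for some $\kappa_0\in(0,1)$. The density of walkers obeys
\be
c(t)\lesssim\frac1{L(t)}\quad(\alpha>2),\qquad\frac1{1+t}\le c(t)\lesssim\frac1{1+t}\quad(1<\alpha<2).
\label{dens}
\ee
The correlation $C(r,t)$ is the probability that two walkers at distance $r$ meet by time $t$. We set $Q=1-C$, so that two spins differ with probability $Q/2$, and define
\be
\epsilon(k)=\sum_xP(x)(1-\cos kx),\qquad a(r)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{1-\cos kr}{\epsilon(k)}.
\label{defa}
\ee
Note that $a(0)=0$ and $\Delta a(r)=\delta_{r,0}$. For $\alpha>2$ one has
\be
a(r)\simeq\mbox{const}\,\frac{\tau(r)}r,\qquad\rho(t)\simeq\mbox{const}\,\frac{L(t)}t,\qquad\lim_{t\to\infty}\frac{Q(r,t)}{2\rho(t)}=\frac{a(r)}{a(1)},
\label{twoasym}
\ee
and, for all $t\ge1$,
\be
Q(r,t)\lesssim a(r)\rho(t)\ \ \mbox{for all }r,\qquad Q(r,t)\gtrsim a(r)\rho(t)\ \ \mbox{for }r\le L(t),\qquad\sum_rC(r,t)\lesssim L(t).
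\label{twounif}
\ee
In particular $a(r)\rho(t)\asymp1$ when $r\asymp L(t)$. Also $a(x)\lesssim a(r)(1+x/r)$ for all $x,r\ge1$, because $1<z\le2$ and $\tau(R)/R^2$ does not increase.

\section{Case \boldmath{$\alpha>2$}}\label{agt2}

\subsection{Bounds at all sizes and times}\label{secbounds}

The key step is to show that a block of size $r$ reduces, in a time $\tau(r)$, to a few walkers that are still nearby. Set $R=r$ in Eq.~(\ref{master}). For $s\le\tau(r)$, Gronwall's inequality gives $\int_0^sm\le4er\int_0^sc\lesssim rs/L(s)$, where we used $z>1$. Inserting this back into Eq.~(\ref{master}) yields
\be
m(s)\lesssim r/L(s),\qquad s\le\tau(r).
\label{mblock}
\ee

To locate the walkers we consider $D(s)=\sum_yd(y)u(y,s)$. One has $\Delta d(y)=\psi(y)+\psi(y-r)$, where
\be
\psi(y)=\sum_{x>|y|}P(x)(x-|y|)\lesssim(1+|y|)^{2-\alpha}
\ee
decreases with $|y|$. The sum $\Psi=\sum_{|y|\le r}\psi(y)$ satisfies $r\psi(r)\le\Psi\lesssim r^2/\tau(r)$. In each of the two terms of $\Delta d$ we use $u\le c$ within a distance $r$ of its center, and $\psi\le\psi(r)$ outside. Eq.~(\ref{evol}) then gives $\dot D\le2(c+m/r)\Psi$, whence
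\be
D(s)\lesssim\frac{r^2}{\tau(r)}\,\frac{s}{L(s)},\qquad s\le\tau(r).
\label{Dblock}
\ee
For later use, the choice $s=\tau(\eta r)$ with fixed $\eta<1$ and $r$ large enough gives
\be
m(s)\lesssim1/\eta,\qquad D(s)\lesssim\eta^{z-1}r,
\label{etablock}
\ee
with constants independent of $\eta$.

Let $x_1,x_2,\dots$ be the gaps between consecutive walkers of $A_s$. Their mean number is less than $m(s)$, and their mean sum is at most $r+D(s)$. If the spins on $A_s$ are not all equal, two consecutive ones differ, so
\be
\frac12Q(r,t)\le W(r,t)\le\frac12\Big\langle\sum_iQ(x_i,t-s)\Big\rangle.
\label{gaps}
\ee
Take $s=\tau(r)$ and $t\ge2s$. By Eq.~(\ref{twounif}) and $a(x)\lesssim a(r)(1+x/r)$, the r.h.s. is $\lesssim\rho(t)a(r)[m(s)+1+D(s)/r]$, and the bracket is bounded. For $t<2\tau(r)$ one has $a(r)\rho(t)\gtrsim1\ge W$. Therefore
\be
W(r,t)\lesssim a(r)\rho(t)\ \ \mbox{for all }r,\qquad W(r,t)\gtrsim a(r)\rho(t)\ \ \mbox{for }r\le L(t).
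\label{Wsmall}
\ee
Thus the probability that a block shorter than $L$ contains an interface is comparable to the probability that its two end spins differ.

For large blocks, Eqs.~(\ref{jensen},\ref{twounif}) give $m(t)\gtrsim(r+1)/L(t)$. Eq.~(\ref{mblock}), applied to a block of size $\max(r,\lceil L\rceil)$, gives $m(t)\lesssim1+r/L(t)$. From Eq.~(\ref{sandwich}),
\be
e^{-K(1+r/L)}\le E(r,t)\le2e^{-\kappa(r+1)/L}.
\label{Elarge}
\ee

It remains to insert these bounds into Eq.~(\ref{chord}). For $r\le L$, the choice $r'=0$ gives $G\lesssim a(r)/r$. For $r>L$, the choice $r'=\lfloor r/2\rfloor$ gives $G\le2E(r',t)/(r\rho)$, with $1/\rho\lesssim a(r)$. This proves the upper bound in Eq.~(\ref{main}).

For the lower bound, $a(K_1r)/a(r)$ is large, uniformly in $r$, if $K_1$ is a large integer. Eq.~(\ref{Wsmall}) then implies $W(K_1r,t)-W(r,t)\ge a(r)\rho$ for $r\le L/K_1$, and so $G\gtrsim a(r)/r$. For $r>L/K_1$, Eq.~(\ref{Elarge}) provides an integer $K_2$ such that $E(K_2r,t)\le E(r,t)/2$. Hence $G\ge E(r,t)/(2K_2r\rho)$. Since $a(r)\rho\lesssim1+r/L\le e^{r/L}$, the proof of Eq.~(\ref{main}) is complete.

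\subsection{Long-time limit at fixed size}

We now show that $W(B,t)/\rho(t)$ converges for every finite set $B$. For two sites this is Eq.~(\ref{twoasym}). Three spins that are not all equal form exactly two unequal pairs, so for $|B|=3$
\be
W(B,t)=\frac14\sum_{x<y\in B}Q(y-x,t),
\label{three}
\ee
and the limit exists again. In general, fix $s$ and split $W(B,t)=\langle W(B_s,t-s)\rangle$ according to whether $|B_s|\le3$ or $|B_s|\ge4$. We have $\rho(t-s)/\rho(t)\to1$ and, for large $t$,
\be
W(B_s,t-s)/\rho(t)\lesssim\sum_{x<y\in B_s}a(y-x).
\label{domin}
\ee
Let $X^i_s$ be the walker issued from $i$. Since $\Delta a=0$ away from the origin, $\langle a(X_s^i-X_s^j)\rangle\le a(i-j)$. The r.h.s. of Eq.~(\ref{domin}) is thus integrable, and the part with $|B_s|\le3$ converges by dominated convergence.

If $|B_s|\ge4$, any pair $i,j$ that has not met can be completed by a pair $k,l$ so that all four walkers are distinct. Walkers are independent until they meet. Dropping the constraints between the two pairs, this part is
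\be
\lesssim\sum_{i,j,k,l\in B}a(i-j)\,Q(k-l,s),
\ee
which vanishes as $s\to\infty$. Hence the upper and lower limits of $W(B,t)/\rho(t)$ coincide, and
\be
G_\infty(r)=\lim_{t\to\infty}G(r,t)\asymp a(r)/r
\label{Ginf}
\ee
exists for every $r$. For example, by Eq.~(\ref{three}), the fraction of domains made of a single spin tends to $1-a(2)/[2a(1)]$.

\subsection{Scaling form}

For a finite set $B$ of real numbers, $W(\lfloor BL(t)\rfloor,t)$ converges to the corresponding probability $\Phi(B)$ for coalescing stable processes of index $z$ (Appendix~\ref{appfinite}). A block, however, contains a diverging number of sites. Let $\Phi(x)$ be the supremum of $\Phi(B)$ over finite $B\subset[0,x]$, and $r=\lfloor xL(t)\rfloor$. Clearly $\liminf W(r,t)\ge\Phi(x)$.

For the opposite bound fix $\gamma>0$, and take $s=\tau(\eta r)$ and $L'=L(t-s)$. The limit of $L'/L(t)$ is close to $1$ for small $\eta$. By Eq.~(\ref{etablock}) and Markov's inequality, $A_s/L'$ then lies in $[-\gamma,x+\gamma]$ except with probability $\lesssim x\eta^{z-1}/\gamma$. Let $B$ be a grid of mesh $\delta$ in this interval. By Eq.~(\ref{twounif}), a spin in the interval differs at time $t-s$ from the nearest spin of $\lfloor BL'\rfloor$ with probability $\lesssim\delta^{z-1}$. Summing over the sites of $A_s$,
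\be
\limsup_{t\to\infty}W(r,t)\le\Phi(x+2\gamma)+Kx\eta^{z-1}/\gamma+K\delta^{z-1}/\eta.
\ee
Sending $\delta$, $\eta$ and $\gamma$ to zero in this order proves convergence at every continuity point of the monotone function $\Phi$. Because $W$ is concave in $r$, convergence extends to all $x>0$, and the slopes converge wherever $\Phi$ is differentiable. Thus, for all but countably many $x>0$,
\be
\lim_{t\to\infty}\rho(t)L(t)\,G(\lceil xL(t)\rceil,t)=\Phi'(x),\qquad x^{z-2}e^{-Kx}\lesssim\Phi'(x)\lesssim x^{z-2}e^{-\kappa x},
\label{scaling}
\ee
where the bounds follow from Eq.~(\ref{main}). Up to the unit of length, $\Phi$ depends only on $z$.

\section{Case \boldmath{$\alpha\ge3$}}\label{age3}

Here $z=2$ and the limiting processes are Brownian. The argument leading to Eq.~(\ref{scaling}) applies to NN interactions as well, so $\Phi$ is the NN function of Ref.~\cite{DZ}, even at $\alpha=3$. However, it describes only a fraction of the domains, which we now compute.

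At small $k$ one has $\epsilon\simeq\sigma^2k^2/2$ for $\alpha>3$, with $\sigma^2=\zeta(\alpha-2)/\zeta(\alpha)$, and $\epsilon\simeq k^2\ln(1/|k|)/[2\zeta(3)]$ for $\alpha=3$. Hence $a(r)\simeq r/\sigma^2$ and $a(r)\simeq\zeta(3)\,r/\ln r$, respectively. In both cases, given $\delta>0$, for $r$ large enough
\be
a(x)\le a(r)\left[(1+\delta)\frac xr+\delta\right]\qquad\mbox{for all }x\ge0.
\ee
Divide Eq.~(\ref{gaps}) by $\rho(t)$ and let $t\to\infty$ at fixed $s=\tau(\eta r)$. Dominated convergence and Eq.~(\ref{etablock}) give, for large $r$,
\be
1\le\frac{a(1)}{a(r)}\sum_{j=1}^rG_\infty(j)\le(1+\delta)(1+K\eta)+K\delta/\eta.
\ee
Letting $r\to\infty$, then $\delta\to0$ and then $\eta\to0$, we find that the middle expression tends to $1$. Since $G_\infty$ is monotone, the monotone density theorem~\cite{BGT} yields $G_\infty(r)\simeq a(r)/[r\,a(1)]$. Explicitly,
\be
\lim_{r\to\infty}G_\infty(r)=\nu_\alpha\equiv\frac{\zeta(\alpha)}{\zeta(\alpha-2)\,a(1)}\quad(\alpha>3),\qquad G_\infty(r)\simeq\frac{\zeta(3)}{a(1)\ln r}\quad(\alpha=3).
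\label{fraction}
\ee

For $\alpha>3$, a fraction $\nu_\alpha$ of the domains has a diverging size, while the others remain microscopic. This agrees with the picture of thin composite interfaces of Refs.~\cite{CD,BMV}. The inequality $\epsilon(k)<\sigma^2(1-\cos k)$ for $k\neq0$ shows that $\nu_\alpha<1$. Since $1/2\le a(1)\le\zeta(\alpha)$, the pole of $\zeta(\alpha-2)$ gives $\nu_\alpha\asymp\alpha-3$ as $\alpha\to3$. Hence $\nu_\alpha$ is an order parameter for the change of regime at $\alpha=3$.

\section{Case \boldmath{$2<\alpha<3$}}\label{ain23}

In this range $G_\infty(r)\asymp r^{-(3-\alpha)}$. The domain size therefore converges to a normalized, time-independent distribution with infinite mean, and its median stays bounded. Coarsening only moves the cutoff $L(t)$. Summing $r^{q-1}G(r,t)$ with Eq.~(\ref{main}) gives all the positive moments at large times,
\be
\langle\ell^q\rangle\asymp\left\{\begin{array}{ll}
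1,&\quad0<q<3-\alpha,\\
\ln t,&\quad q=3-\alpha,\\
t^{(q+\alpha-3)/(\alpha-1)},&\quad q>3-\alpha,
\end{array}\right.
\label{moments}
\ee
with constants that also depend on $q$. The lengths $\langle\ell^q\rangle^{1/q}$ thus grow with a continuum of exponents. The two exponents of Ref.~\cite{CC} correspond to $q=1$ and $q\to\infty$.

The distribution has no crossover at the mean size $\rho^{-1}$. Domains of this order are a vanishing fraction of all domains. They also cover a vanishing fraction of the line, because the domains shorter than $r$ cover at most $W(r,t)\lesssim(r/L)^{\alpha-2}$. In the scaling form~(\ref{scaling}), $\rho$ enters only as a normalization.

Geometrically, divide a stretch of length $L$ into boxes of size $r$. By Eq.~(\ref{Wsmall}), the mean number of boxes containing an interface is $\asymp(L/r)^{3-\alpha}$ for all $1\le r\le L$. In this sense the interfaces form a fractal of dimension $3-\alpha$.

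\section{Case \boldmath{$1<\alpha<2$}}\label{aless2}

The number of walkers issued from a block does not increase, so $E(r,t)$ converges as $t\to\infty$ and obeys Eq.~(\ref{sandwich}) with $m=m(\infty)$. The walks are transient, and hence $\rho(\infty)>0$. Inserting the stationary correlation $C\propto r^{-(2-\alpha)}$~\cite{CC,Rippa} into Eq.~(\ref{jensen}) gives $m(\infty)\gtrsim r^{2-\alpha}$. This two-point estimate is not sharp. We show that for large $r$
\be
m(\infty)\asymp R_*^{2-\alpha},\qquad R_*=r\ln r.
\label{mstat}
\ee
The origin of the logarithm is that the block holds about $r/s$ walkers at time $s$. Every decade of time thus contributes equally to the number of those that escape by a long jump.

For the upper bound let $M(s)=\int_0^sm$, and choose in Eq.~(\ref{master}) the time-dependent value $R=R_*^{2-\alpha}(1+s)$. With Eq.~(\ref{dens}) this gives
\be
\dot M\lesssim\frac r{1+s}+R_*^{2-\alpha}+\left[R_*^{2-\alpha}(1+s)\right]^{1-\alpha}M.
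\ee
The coefficient of $M$ has a bounded integral up to $s_*=R_*^{\alpha-1}$. Gronwall's inequality then gives $M(s_*)\lesssim r\ln s_*+R_*\lesssim R_*$. Since $m$ does not increase, $m(\infty)\le M(s_*)/s_*\lesssim R_*^{2-\alpha}$. The matching lower bound is proved in Appendix~\ref{appstat}.

From Eqs.~(\ref{sandwich},\ref{mstat}), $-\ln E(r,\infty)\asymp(r\ln r)^{2-\alpha}$. In particular $E(K_2r,\infty)\le E(r,\infty)/2$ for a suitable integer $K_2$. By Eq.~(\ref{chord}), $\rho G$ lies between $E(r,\infty)/(2K_2r)$ and $E(r-1,\infty)$, and Eq.~(\ref{mainstat}) follows.

\section{Persistence}\label{secpers}

The spin at the origin has never flipped if all spins in $\Gamma=\{0\}\times[0,t]$ are equal. In backward time this corresponds to coalescing walkers with a source that refills the origin whenever it is vacated~\cite{BCG}. In this section $u(y,s)$ and $m(s)$ refer to that system. They do not decrease with $s$, because the walkers injected during the last $s'<s$ units of time form a copy of the system at time $s'$. Eq.~(\ref{evol}) holds for $y\ne0$. Eq.~(\ref{escape}) holds with $r=0$, since $\varphi$ vanishes at the source.

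By Eq.~(\ref{sandwich}), proving Eq.~(\ref{mainpers}) amounts to showing that $m(t)$ has the order given on its r.h.s. We treat $2<\alpha<3$ here and the other ranges in Appendix~\ref{apppers}.

\subsection{Upper bound on the number of ancestors}

At time $2s$, the walkers injected after time $s$ number $m(s)$ on average. The older ones form a system whose source was switched off at time $s$. Its mean number of walkers never exceeds $m(s)$, and its density at time $2s$ is at most $c(s)$. Applying Eq.~(\ref{escape}) to it gives, for any $\alpha>1$ and $R\ge1$,
\be
m(2s)\le m(s)+(2R+1)\,c(s)+\frac{2s\,m(s)}{\tau(R)}.
\label{doubling}
\ee
For $2<\alpha<3$ and $s\ge1$, the choice $R=L(s)\,m(s)^{1/\alpha}$ yields $m(2s)-m(s)\lesssim m(s)^{1/\alpha}$. Each doubling of time therefore increases $m^{1-1/\alpha}$ by a bounded amount, and $m(t)\lesssim(\ln t)^{\alpha/(\alpha-1)}$.

\subsection{Lower bound on the number of ancestors}

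For a positive integer $R$ let $\mu=\mu(R,t)=\sum_{|y|\le R}u(y,t)$, so that $1\le\mu\le3R$. We claim that
\be
\mu(4R,t')\ge\mu+\kappa\mu^{1/\alpha},\qquad t'=t+\tau(R).
\label{growth}
\ee
Place in $(2R,3R]$ a number $\lfloor R/b\rfloor\gtrsim\mu^{1/\alpha}$ of disjoint cells of $b=\lceil R\mu^{-1/\alpha}\rceil$ sites. Consider the time window $[t'-\tau(b),t']$, which begins no earlier than $t$.

Let $N_s\ge1$ be the number of walkers in $[-R,R]$, and $I$ its integral over the window. Then $\langle I\rangle\ge\mu\tau(b)$. By Eq.~(\ref{negcorr}), $\langle N_s^2\rangle\le\langle N_s\rangle+\langle N_s\rangle^2\le2\langle N_s\rangle^2$, and so $\langle I^2\rangle\le2\langle I\rangle^2$. The Paley--Zygmund inequality gives $I\ge\langle I\rangle/2$ with probability at least $1/8$.

Walkers jump from $[-R,R]$ into a given cell at a rate at least $bP(4R)N_s$. With probability at least $1/8$, the integral of this rate over the window is therefore at least
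\be
\Lambda=\tfrac12\,bP(4R)\,\mu\,\tau(b)\gtrsim\mu\,(b/R)^\alpha\ge1.
\ee
The probability $\omega$ of at least one such jump equals the mean of the rate integrated up to the first jump, or to the end of the window if there is none. Hence $\omega\ge\Lambda(1/8-\omega)$, which implies $\omega\gtrsim1$.

By Eq.~(\ref{heat}), the walker that made the first jump is, at time $t'$, within a distance $b$ of its landing site with probability $\gtrsim1$. Coalescence does not alter the law of its path. Thus each cell, enlarged by $b$ sites on both sides, is occupied at time $t'$ with probability $\gtrsim1$. The enlarged cells lie in $(R,4R]$, and each site belongs to at most three of them. Since $\mu(R,t')\ge\mu$, this proves Eq.~(\ref{growth}).

We iterate with $R=1,4,4^2,\dots$ Each step increases $\mu^{1-1/\alpha}$ by at least a constant, and $j$ steps take a time $\lesssim4^{j(\alpha-1)}$. Hence $m(t)\gtrsim(\ln t)^{\alpha/(\alpha-1)}$, as required.

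\section{Conclusions}\label{concl}

We have determined the distribution of domain sizes in the one-dimensional long-range voter model, up to constants in general and with exact amplitudes in Eq.~(\ref{fraction}). The growth laws of Refs.~\cite{CC,Rippa} are its first moment, with a logarithmic correction at $\alpha=3$. The full distribution changes their interpretation. For $2<\alpha<3$ the typical domain is microscopic, the typical site lies in a domain of size $L(t)$, and a power law connects these two scales. The length $\rho^{-1}$ is an average over this power law.

Two of the results show an effect that is absent from two-point functions: many ancestors, concentrated in a small region, populate distant regions by single jumps. In the stationary state this produces the logarithm in Eq.~(\ref{mainstat}). In the persistence problem the effect feeds on itself, because the $\mu$ ancestors found up to one scale generate $\mu^{1/\alpha}$ new ones at the next. Persistence thus decays faster than any power of time for $2<\alpha<3$, although the equal-time pattern obeys scaling. For $\alpha<2$, instead, Eq.~(\ref{mainpers}) agrees with the short-range laws~\cite{BCG,HG} evaluated at the effective dimension $2/(\alpha-1)$ of Ref.~\cite{Rippa}.

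We have not treated the marginal value $\alpha=2$, nor persistence at $\alpha=3/2$. An explicit form of $\Phi$ for $\alpha<3$ and the prefactors in Eqs.~(\ref{mainstat},\ref{mainpers}) also remain open. In particular, our bounds do not decide whether the NN persistence exponent $3/8$~\cite{DHP} holds down to $\alpha=3$.

\appendix

\section{One- and two-walker estimates}\label{apptwo}

The function $\epsilon(k)$ is positive for $0<|k|\le\pi$, and $\epsilon(k)\simeq\mbox{const}/\tau(1/|k|)$ as $k\to0$. Rescaling $k$ by $L(t)$ in $p_t(x)=\int\frac{dk}{2\pi}\cos(kx)\,e^{-t\epsilon(k)}$ gives $p_t(0)\asymp1/L$ and $0\le p_t(0)-p_t(x)\lesssim x^2/L^3$. This proves Eq.~(\ref{heat}).

\subsection{Meeting probability for \boldmath{$\alpha>2$}}

The distance between two walkers jumps at rate $2$. Decomposing its path at the first visit to the origin,
\be
\lambda\int_0^\infty e^{-\lambda t}C(r,t)\,dt=\frac{g_\lambda(r)}{g_\lambda(0)},\qquad g_\lambda(r)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac{\cos kr}{\lambda+2\epsilon(k)}.
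\label{laplace}
\ee
Rescaling $k$ gives $g_{1/t}(0)\simeq\mbox{const}\;t/L(t)$ and $a(r)\simeq\mbox{const}\;\tau(r)/r$. Moreover $g_\lambda(0)-g_\lambda(r)$ increases to $a(r)/2$ as $\lambda\to0$. Since $Q$ is monotone in $t$, Karamata's Tauberian theorem~\cite{BGT} gives $Q(r,t)\simeq\mbox{const}\;a(r)/g_{1/t}(0)$, with a constant independent of $r$. This proves Eq.~(\ref{twoasym}).

Monotonicity and Eq.~(\ref{laplace}) at $\lambda=1/t$ also give $(1-e^{-1})Q(r,t)\le a(r)/[2g_{1/t}(0)]$ and $e^{-1}\sum_rC(r,t)\le t/g_{1/t}(0)$. These are the first and third bounds in Eq.~(\ref{twounif}).

For the second bound take $r\le L(t)$ and $\lambda=1/(\xi t)$ with $\xi\ge1$. The modes $1/r\le|k|\le2/r$ alone give $g_\lambda(0)-g_\lambda(r)\gtrsim a(r)$. Hence, with constants independent of $\xi$,
\be
\kappa\,a(r)\frac{L(\xi t)}{\xi t}\le1-\frac{g_\lambda(r)}{g_\lambda(0)}\le Q(r,t)+\lambda\int_0^tQ(r,s)\,ds\le Q(r,t)+Ka(r)\frac{L(t)}{\xi t}.
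\ee
Since $L(\xi t)\ge\sqrt\xi\,L(t)$, a large fixed $\xi$ gives the result.

\subsection{Density of walkers}

Eq.~(\ref{evol}) for the full line gives $\dot c\ge-c^2$, and so $c\ge1/(1+t)$. For the upper bounds we follow Bramson and Griffeath~\cite{BG}. Divide the line into blocks of $b$ sites, and set $s=\tau(b/\kappa_0)$ and $h=\min_{r\le b}C(r,s)$. Eq.~(\ref{heat}) and the inequality $C(r,s)\ge\int_0^sp_{2s'}(r)ds'/\int_0^sp_{2s'}(0)ds'$ show that $s/h\lesssim\tau(b)$ for $\alpha>2$ and $s/h\lesssim b$ for $\alpha<2$.

If a block holds $j$ walkers, on average at least $(j-1)h$ of them merge with the leftmost one within a time $s$. Therefore $c(t+s)\le c(t)-h[c(t)-1/b]$, and the density falls from $4/b$ to $2/b$ in a time $\lesssim s/h$. Summing these times over $b=4,8,16,\dots$ gives Eq.~(\ref{dens}).

\section{Finitely many walkers}\label{appfinite}

Convergence to coalescing stable processes is known in stronger forms~\cite{MRV}. We give a short proof of what is needed here, for all $\alpha>2$, using standard properties of stable processes~\cite{Bertoin}.

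Start independent walks from the points of $\lfloor BL(t)\rfloor$, and measure space in units of $L(t)$ and time in units of $t$. Since $t\,\epsilon(k/L)\to\mbox{const}\,|k|^z$, they converge in the Skorokhod topology to independent symmetric stable processes $Y^i$. We may realize this convergence almost surely. Let $T_{ij}(t)$ be the rescaled meeting times of the walks, and $T_{ij}$ those of the $Y^i$, which are finite because $z>1$.

At any finite accumulation point of $T_{ij}(t)$, either $Y^i-Y^j$ or its left limit vanishes. Quasi-left-continuity then gives $\liminf T_{ij}(t)\ge T_{ij}$. By Eq.~(\ref{laplace}), $\langle e^{-T_{ij}(t)}\rangle$ converges to the ratio of resolvent densities of $Y^i-Y^j$, which equals $\langle e^{-T_{ij}}\rangle$. Together these facts imply $T_{ij}(t)\to T_{ij}$ in probability.

The $T_{ij}$ have no atoms, since $Y^i-Y^j$ has a density at each positive time. They are almost surely distinct: for disjoint pairs by independence, and for overlapping pairs because a planar stable process does not hit points. Finally, the coalescing system is obtained by deleting a walker when it meets a surviving one with a smaller label. The number of survivors at time $1$ depends only on the ordering of the meeting times and of $1$. It therefore converges in law, and so $W$ converges.

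\section{Stationary state}\label{appstat}

We prove the lower bound in Eq.~(\ref{mstat}) by building a subsolution of Eq.~(\ref{evol}). Throughout, $r$ is large. Let $s_1=r^{(\alpha-1)/3}$, and fix $s_0$ such that $c(s_0)\le1/2$.

First, the block remains populated up to time $s_1$. We sum $c(s)\le u(y,s)+\sum_{x\notin A}p_s(y-x)$ over $y\in A$. The double sum equals $\langle\min(|X_s|,r+1)\rangle$, which by subadditivity is at most $s\sum_xP(x)\min(|x|,r+1)\lesssim s\,r^{2-\alpha}$. Hence
\be
\sum_{y\in A}u(y,s)\ge\frac{r+1}{1+s}-Ks\,r^{2-\alpha}\ge\frac r{2(1+s)},\qquad s\le s_1.
\label{core}
\ee

Next, define a source $J(y,s)=\delta\,rR_*^{-\alpha}/(1+s)$ for $R_*\le y\le2R_*$ and $s_0\le s\le s_1$, and $J=0$ otherwise. Here $\delta$ is a small constant. Let $w$ solve $\partial_sw=\Delta w+J$ with $w(y,0)=0$, and let $\|w\|=\sup_yw$. For $s\ge s_1$ its total mass is $\sum_yw\asymp R_*^{2-\alpha}$. At all times $\|w\|\le\int\sup_yJ\,ds\lesssim R_*^{1-\alpha}$. For $s\ge R_*^{\alpha-1}$, Eq.~(\ref{heat}) gives $\|w\|\lesssim R_*^{2-\alpha}s^{-1/(\alpha-1)}$. It follows that $\int_0^\infty\|w\|\,ds\lesssim1$.

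The function $v=w\exp(-\int_0^s\|w\|\,ds')$ therefore keeps a mass $\gtrsim R_*^{2-\alpha}$ for all $s\ge s_1$. It obeys $\partial_sv\le\Delta v-v(P*v)+J$. It remains to show that $f=u-v$ is nonnegative. By Eq.~(\ref{evol}),
\be
\partial_sf\ge(1-u)\,P*f-(1+P*v)f-J.
\label{compare}
\ee
Where $J\ne0$ we have $1-u\ge1/2$, and Eq.~(\ref{core}) gives
\be
\sum_{x\in A}P(y-x)f(x,s)\ge rR_*^{-\alpha}\left[\frac\kappa{1+s}-KR_*^{1-\alpha}\right]\ge2J
\ee
for small $\delta$, because $s_1R_*^{1-\alpha}\to0$. The sites of $A$ thus compensate the term $-J$ in Eq.~(\ref{compare}).

Let $F(s)=\sup_y\max(-f,0)$. We have shown that $\partial_sf\ge-F-(1+P*v)f$ everywhere, with $f\ge0$ initially. Integrating gives $F(s)\le\int_0^sF$, so $F=0$. Hence $u\ge v$ and $m(\infty)\gtrsim R_*^{2-\alpha}$.

\section{Persistence in the other ranges}\label{apppers}

For the lower bounds on $m(t)$ we apply Eq.~(\ref{jensen}) to finite subsets of $\Gamma$. The points $(0,s)$ and $(0,s+s')$ share their ancestor with probability $\sum_xp_{s'}(x)C(x,s)$.

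\subsection{Case \boldmath{$\alpha\ge3$}}

Take the times $2^j\le t$. By Eqs.~(\ref{heat},\ref{twounif}), the probability of a common ancestor for $j<j'$ is $\lesssim L(2^j)/L(2^{j'})\lesssim2^{-(j'-j)/2}$. Hence $\langle N_i\rangle\lesssim1$ and $m(t)\gtrsim\ln t$.

For the upper bound let $u(y)=\lim_{s\to\infty}u(y,s)$ and $U(R)=\sup_{|y|\ge R}u(y)$. Separating the walkers older than $s$ from the others gives $u(y)\le c(s)+u(y,s)$.

Let $R=4^j$ and $|y|\ge R$, and let $T$ be the first time a walk from $y$ enters the region $|x|<R/2$. Eq.~(\ref{evol}) implies $u(y,s)\le\langle u(X_T)\mathbf1_{T\le s}\rangle$. The function $\varphi$ centered at $y$, with radius $R/2$, shows that $\Prob(T\le s)\le s/\tau(R/2)\le4s/\tau(R)$. Entering by time $s$ at a given site with $|x|<R/4$ has probability at most $sP(R/4)$. Thus
\be
U(R)\le c(s)+\frac{4s}{\tau(R)}\,U(R/4)+sP(R/4)\sum_{|x|<R/4}u(x).
\ee
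Set $Z_j=\max_{0\le i\le j}4^iU(4^i)$, so that the last sum is at most $1+6jZ_{j-1}$. Choose $s=\tau(\eta R)$, which is at most $2\eta^2\tau(R)$ for large $j$. For $\alpha\ge3$ one has $\tau(R)R^{1-\alpha}\lesssim1/j$, and therefore $RU(R)\le K/\eta+K\eta^2Z_{j-1}$, with $K$ independent of $\eta$.

Taking $K\eta^2\le1/2$ shows that $Z_j$ is bounded, that is, $u(y)\lesssim1/|y|$. Eq.~(\ref{escape}) with $R=L(2t)$ now gives $m(t)\le\sum_{|y|<R}u(y)+m(t)/2$, and so $m(t)\lesssim\ln t$.

\subsection{Case \boldmath{$1<\alpha<2$}}

Let $\beta=(2-\alpha)/(\alpha-1)$ and take the integer times up to $t$. Since $C(x,s)\lesssim\int_0^\infty p_v(x)\,dv$, the probability of a common ancestor at lag $s'$ is $\lesssim\int_{s'}^\infty p_v(0)\,dv\lesssim s'^{-\beta}$. Eq.~(\ref{jensen}) gives $m(t)\gtrsim t^\beta$ for $\beta<1$, that is $\alpha>3/2$, and $m(t)\gtrsim t$ for $\beta>1$.

The origin is vacated at unit rate, so $m(t)\le1+t$, which settles the case $\beta>1$. For $\beta<1$ we choose $R=[s^2m(s)]^{1/\alpha}$ in Eq.~(\ref{doubling}). The sequence $y_j=2^{-j\beta}m(2^j)$ then obeys $2^\beta y_{j+1}\le y_j+Ky_j^{1/\alpha}$. It is bounded, and hence $m(t)\lesssim t^\beta$.

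\begin{thebibliography}{99}
\bibitem{Bray} A.~J. Bray, Adv. Phys. {\bf 43}, 357 (1994).
\bibitem{CC} F. Corberi and C. Castellano, {\it Kinetics of the one-dimensional voter model with long-range interactions}, arXiv:2309.16517.
\bibitem{CS2} F. Corberi and L. Smaldone, Phys. Rev. E {\bf 109}, 034133 (2024).
\bibitem{CRS} F. Corberi, S. dello Russo and L. Smaldone, {\it Coarsening and metastability of the long-range voter model in three dimensions}, arXiv:2406.11386.
\bibitem{Aging} F. Corberi and L. Smaldone, {\it Aging properties of the voter model with long-range interactions}, arXiv:2402.11079.
\bibitem{Rippa} F. Rippa, J.~A. Garofalo, G. Petrillo and E. Lippiello, {\it Exact solution of the long-range voter model in arbitrary dimensions: correlations and effective-dimensional scaling}, arXiv:2611.30474.
\bibitem{DZ} B. Derrida and R. Zeitak, Phys. Rev. E {\bf 54}, 2513 (1996).
\bibitem{DHP} B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. {\bf 75}, 751 (1995).
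\bibitem{CD} J.~T. Cox and R. Durrett, Bernoulli {\bf 1}, 343 (1995).
\bibitem{BMV} S. Belhaouari, T. Mountford and G. Valle, {\it Tightness for the interfaces of one-dimensional voter models}, arXiv:math/0608690.
\bibitem{Evans} S.~N. Evans, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 33}, 339 (1997).
\bibitem{MRV} T. Mountford, K. Ravishankar and G. Valle, {\it A construction of the Stable Web}, arXiv:1803.06739.
\bibitem{Meier} A. Meier, {\it Long-range voter model on the real line}, doctoral thesis, Johannes Gutenberg-Universit\"at Mainz (2024).
\bibitem{Oliveira} R.~I. Oliveira, {\it On the coalescence time of reversible random walks}, arXiv:1009.0664; Ann. Probab. {\bf 41}, 3420 (2013).
\bibitem{BCG} M. Bramson, J.~T. Cox and D. Griffeath, Probab. Theory Relat. Fields {\bf 77}, 401 (1988).
\bibitem{BFK} E. Ben-Naim, L. Frachebourg and P.~L. Krapivsky, Phys. Rev. E {\bf 53}, 3078 (1996).
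\bibitem{HG} M. Howard and C. Godr\`eche, J. Phys. A {\bf 31}, L209 (1998).
\bibitem{MM} G. Maillard and T. Mountford, {\it Large deviations for voter model occupation times in two dimensions}, arXiv:math/0701754.
\bibitem{Liggett} T.~M. Liggett, {\it Interacting Particle Systems} (Springer, 1985).
\bibitem{Arratia} R. Arratia, Ann. Probab. {\bf 9}, 909 (1981).
\bibitem{Harris} T.~E. Harris, Ann. Probab. {\bf 5}, 451 (1977).
\bibitem{Spitzer} F. Spitzer, {\it Principles of Random Walk}, 2nd ed. (Springer, 1976).
\bibitem{BG} M. Bramson and D. Griffeath, Z. Wahrsch. Verw. Gebiete {\bf 53}, 183 (1980).
\bibitem{He} H. He, {\it Rescaled Lotka-Volterra models converge to super stable processes}, arXiv:0809.4520.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, {\it Regular Variation} (Cambridge University Press, 1987).
\bibitem{Bertoin} J. Bertoin, {\it L\'evy Processes} (Cambridge University Press, 1996).
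\end{thebibliography}

\end{document}
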